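\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\sep}{\mathsf{sep}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\pdp}{\textsc{Planar Disjoint Paths}}

\title{Planar Disjoint Paths and Kernels: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\pdp{} asks whether $k$ given pairs of vertices of a planar graph can be joined by vertex-disjoint paths. W{\l}odarczyk and Zehavi [FOCS'23] proved that the problem has no polynomial kernel in $k$ unless coNP $\subseteq$ NP/poly, and that it has one in $k+\tw$, where $\tw$ is the treewidth. We give short proofs of both theorems.

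The lower bound rests on a gadget that stores a table of $2^r$ bits using $O(r^3)$ terminal pairs. Its solutions follow the level curves of an explicit function, and it is verified by completing a square. The same reduction gives WK[1]-hardness and covers edge-disjoint paths. For the kernel, we cut the graph into annuli and record each annulus by a small table of distances.
\end{abstract}

\section{Introduction}

An instance of \textsc{Disjoint Paths} consists of an undirected graph $G$ and $k$ disjoint pairs of its vertices, called terminals. The question is whether the pairs can be joined by vertex-disjoint paths. The problem is fixed-parameter tractable in $k$~\cite{RS13}. Its restriction to planar graphs, \pdp, is NP-complete~\cite{Lynch} and can be solved in time $2^{O(k^2)}n^{O(1)}$~\cite{LMPSZ}.

\paragraph{1.1. Our focus: Simpler proofs for kernelization.}
A \emph{polynomial kernel} is a polynomial-time algorithm that replaces an instance by an equivalent one of size polynomial in the parameter. Bodlaender, Thomass\'e and Yeo~\cite{BTY} asked whether \pdp{} has one. W{\l}odarczyk and Zehavi~\cite{WZ} answered with two main theorems, and we know of no other proof of either. The recent extension of their kernel to surfaces~\cite{COW} uses the planar kernel as a subroutine. We reprove both theorems, using no statement from~\cite{WZ}.

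\paragraph{1.2. On the negative side.}
The first result combines Theorems 1.1--1.3 of~\cite{WZ}.

\begin{theorem}[Main Theorem I of~\cite{WZ}]\label{thm:hard}
\pdp{} parameterized by $k$ is WK[1]-hard, and it has no polynomial kernel unless coNP $\subseteq$ NP/poly. The same holds for \textsc{Planar Edge-Disjoint Paths}.
\end{theorem}

The original reduction passes through weighted non-crossing flows. It determines the shortest path in each homotopy class of an auxiliary graph, synchronizes large flows by a ring of ladders, and corrects the varying lengths of those paths by a system of flow generators. None of these steps is needed here.

\paragraph{1.3. On the positive side.}
The second result is Theorem 1.4 of~\cite{WZ}.

\begin{theorem}[Main Theorem II of~\cite{WZ}]\label{thm:kernel}
\pdp{} parameterized by $k+\tw$ has a polynomial kernel.
\end{theorem}

Our proof uses no irrelevant edges, no rerouting of linkages and no mimicking networks. It compresses the instance to $O(k\cdot\tw^5)$ bits and then applies NP-completeness. It does not give the additional Theorem 2.1 of~\cite{WZ}, which produces a small graph preserving all linkages on the original terminals.

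\paragraph{1.4. Implication for treewidth reductions.}
As observed in~\cite{WZ}, the two theorems show that the treewidth cannot be reduced to $k^{O(1)}$ in polynomial time unless coNP $\subseteq$ NP/poly. Such a reduction followed by Theorem~\ref{thm:kernel} would be a polynomial kernel in $k$.

\paragraph{1.5. Relation to earlier work.}
We keep four ideas from~\cite{WZ}: reducing from \textsc{Set Cover}, connecting gadgets through optional terminal pairs, assigning one cut to each bit vector, and producing large flows by the doubling construction of Adler and Krause~\cite{AK}. A similar family of cuts appears earlier in~\cite{KPZ}. Our junction gadget is that of Kramer and van Leeuwen~\cite{KvL}, as adapted in~\cite{WZ}, and our networks resemble the constraint graphs of~\cite{HD}. Costs that are quadratic in the slope were used to control crossings by Gajjar and Radhakrishnan~\cite{GR}.

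Our cut condition for an annulus belongs to the theory of Robertson and Seymour~\cite{RS6} and Schrijver~\cite{Sch}; we include a direct proof. Bounding $\log n$ in terms of the parameter is a standard device in compression, see~\cite{HN}.

\paragraph{1.6. Organization.}
Section~\ref{sec:outline} explains the ideas and Section~\ref{sec:prelim} lists the results we cite. Section~\ref{sec:kernel} proves Theorem~\ref{thm:kernel} and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}. These two sections are independent.

\section{Outline}\label{sec:outline}

\subsection{Polynomial kernel for parameter $k+\tw$}

A sphere-cut decomposition splits the graph into few pieces, each attached to the rest by $O(\tw)$ vertices on two faces. Routing in a piece is governed by a cut condition in the universal cover of an annulus. This condition has infinitely many inequalities, indexed by a winding number $j$. For $|j|\ge2$, the demand across a cut is the maximum of two linear functions of $j$ with small integer slopes. So for each choice of the ends of the cut it suffices to store one number per slope.

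\subsection{Kernelization hardness for parameter $k$}

\paragraph{Switchable flows.}
The Adler--Krause construction forces about $2^h$ parallel strands with about $h$ terminal pairs. We observe that it has a switch. If one pair on the outer face is dropped, all strands but one can be withdrawn. Hence an ordinary Boolean circuit can prescribe the sizes of large flows in binary, and all synchronization and arithmetic can be left to that circuit.

\paragraph{Storing a table.}
To store $Z\subseteq\{-1,1\}^r$, we draw a cut $C_b$ and a flow for every vector $b$. We arrange that on each edge of $C_b$ the flow of $b$ is the heaviest of all, and strictly so on one edge. The capacity of an edge is then \emph{defined} as the largest load put on it by a vector from $Z$. The flow of $b\in Z$ fits by definition. The flow of $b\notin Z$ is too large to cross $C_b$.

\section{Preliminaries}\label{sec:prelim}

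We write $[q]=\{1,\dots,q\}$. All curves are piecewise smooth. A \emph{pattern} on a vertex set $X$ is a family of disjoint pairs from $X$. We allow trivial pairs $(x,x)$, which ask for a one-vertex path. A pattern is \emph{realizable} if its pairs can be joined by vertex-disjoint paths.

Besides the NP-completeness of \pdp~\cite{Lynch}, we use three known results.

\begin{theorem}[Sphere-cut decomposition~\cite{ST,DPBF}; see {\cite[Thm.~4.13]{MP}}]\label{thm:sphere}
Given a connected bridgeless graph $G$ with at least one edge, embedded in the sphere, one can compute in polynomial time an integer $w\le\tw(G)+1$ and a tree $T$ with the following properties. The inner nodes of $T$ have degree $3$ and its leaves are the edges of $G$. For every $e\in E(T)$ there is a simple closed curve that meets $G$ in at most $w$ points, all of them vertices, and separates the edges of $G$ in one component of $T-e$ from those in the other.
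\end{theorem}

Such a tree yields a tree decomposition of width $O(w)$.

\begin{theorem}[\cite{Scheffler}]\label{thm:dp}
Given a tree decomposition of width $w$, \textsc{Disjoint Paths} can be solved in time $2^{O(w\log w)}n^{O(1)}$.
\end{theorem}

\textsc{Set Cover} asks whether at most $\ell$ sets from a family $\mathcal S$ of subsets of $[u]$ cover $[u]$.

\begin{theorem}[\cite{DLS,HKSWW}]\label{thm:sc}
\textsc{Set Cover} parameterized by $u$ is WK[1]-hard, and it has no polynomial kernel unless coNP $\subseteq$ NP/poly.
\end{theorem}

Both conclusions pass to any problem in NP to which \textsc{Set Cover} reduces in polynomial time with new parameter $u^{O(1)}$~\cite{BTY,HKSWW}.

\section{Polynomial kernel for parameter $k+\tw$}\label{sec:kernel}

\subsection{The cut condition in an annulus}

Let $H$ be a connected graph embedded in a closed annulus. Suppose that $H$ meets the boundary only in vertices of degree one, called \emph{pins}, and that each boundary circle has a pin.

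Cut the annulus along a path of $H$ between the two circles, and glue copies of the resulting disc, indexed by $\mathbb Z$, in a row. This gives a strip $\Sigma$ containing a lift $\widetilde H$ of $H$. Let $\tau$ be the shift by one copy to the right. A \emph{face} is a component of $\Sigma\setminus\widetilde H$, and a \emph{gap} is a component of $\partial\Sigma\setminus\widetilde H$. Two faces are \emph{adjacent} if some vertex is incident with both. Let $d$ be the resulting distance between faces. When a gap is an argument of $d$, it stands for the face containing it.

Let $\mathcal T$ be a pattern on the pins without trivial pairs. A \emph{sketch} of $\mathcal T$ is a family of disjoint simple curves that join its pairs through the interior of the annulus, ignoring $H$. For gaps $u,v$, let $\sep(u,v)$ be the number of lifts of these curves that separate $u$ from $v$ in $\Sigma$.

\begin{lemma}\label{lem:cut}
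$\mathcal T$ is realizable in $H$ if and only if it has a sketch with $\sep(u,v)\le d(u,v)$ for all gaps $u,v$.
\end{lemma}

\begin{proof}
A realization is itself a sketch. A lifted path that separates two adjacent faces contains their common vertex, so there is at most one such path. This proves necessity.

Conversely, fix a sketch satisfying the inequalities. Each lifted curve separates $\Sigma$. So the regions into which these curves cut $\Sigma$ are the nodes of a tree $T$, whose edges are the curves. Let $\lambda(u)$ be the region containing a gap $u$. By assumption,
\begin{equation}\label{eq:lip}
\mathrm{dist}_T(\lambda(u),\lambda(v))\le d(u,v).
\end{equation}
We will extend $\lambda$ to all faces, and find the paths where $\lambda$ changes.

If some curve joins the two circles, then the lifts of such curves form a two-way infinite path in $T$, and we root $T$ at the right end of this path. Otherwise we root $T$ at the unique unbounded region. Let $\pi$ map each node to its parent, fixing the root node if there is one. Then $\pi$ commutes with $\tau$. Choose integer heights $\eta$ that increase by one from child to parent.

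For a face $f$, call the nodes $\pi^{d(u,f)}(\lambda(u))$, over all gaps $u$, the \emph{candidates} of $f$. If $\pi^a(x)$ and $\pi^b(y)$ are incomparable in the ancestor order, then $\mathrm{dist}_T(x,y)\ge a+b+2$. If $f,g$ are equal or adjacent faces, then $d(u,v)\le d(u,f)+d(v,g)+1$. By \eqref{eq:lip}, every candidate of $f$ is therefore comparable with every candidate of $g$. Moreover, for all gaps $u,v$,
\[
\eta(\lambda(u))+d(u,f)\ \ge\ \eta(\lambda(v))-d(u,v)+d(u,f)\ \ge\ \eta(\lambda(v))-d(v,f).
\]
Hence $f$ has a lowest candidate, which we call $\lambda(f)$. The same inequality shows that $\lambda(f)=\lambda(v)$ when $f$ contains the gap $v$. Passing to an adjacent face changes the height of each candidate by at most one. So adjacent faces have comparable labels whose heights differ by at most one, that is, equal or adjacent labels. Finally, $\lambda$ commutes with $\tau$.

For $\varepsilon\in E(T)$, let $B_\varepsilon$ be the subgraph formed by the edges of $\widetilde H$ whose two sides are labelled by the two ends of $\varepsilon$. A tree has no triangle, so at most two labels occur around any vertex. Thus the graphs $B_\varepsilon$ are vertex-disjoint, and vertices other than pins have even degree in them. A pin belongs to $B_\varepsilon$ exactly when it is an end of the curve $\varepsilon$. Since $B_\varepsilon$ is disjoint from its translates $B_{\tau^j\varepsilon}$, $j\ne0$, it contains at most one lift of each vertex, and is finite. It therefore contains a path between its two odd-degree vertices. Take such a path for one lift of each curve of the sketch. All translates of these paths are disjoint, so their projections realize $\mathcal T$.
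\end{proof}

\subsection{Compressing an annulus}

\begin{proposition}\label{prop:table}
Let $H$ be as above, with $n$ vertices and $p$ pins. In polynomial time one can compute a table of $O(p^3\log n)$ bits such that, given only the table and a pattern $\mathcal T$ as above, the realizability of $\mathcal T$ can be verified in nondeterministic polynomial time.
\end{proposition}

\begin{proof}
The table stores $n$ and the order of the pins on each circle. For all gaps $u,v$ of copy $0$, it also stores $d(u,\tau^jv)$ for $|j|\le1$ and
\[
m_t(u,v)=\inf_{|j|\ge2}\bigl(d(u,\tau^jv)-tj\bigr)\qquad\text{for all integers } |t|\le p.
\]

\emph{Computing the table.} Form a digraph on the $N=O(n)$ faces of copy $0$. Whenever $f$ is adjacent to $\tau^jg$, which forces $|j|\le1$, add an arc from $f$ to $g$ with shift $j$ and weight $1-tj$. This digraph is strongly connected, and $m_t(u,v)$ is the infimum of the weights of walks from $u$ to $v$ whose total shift has absolute value at least $2$.

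A negative cycle has nonzero shift, so if there is one then $m_t(u,v)=-\infty$. Suppose there is none. A walk whose shift exceeds $N+1$ in absolute value contains a closed subwalk of at most $N$ arcs. Deleting it does not increase the weight and changes the shift by at most $N$. So the infimum is attained with $2\le|j|\le N+1$. For these $j$ the distances $d(u,\tau^jv)$ are $O(n^2)$, and breadth-first search finds them. Thus every entry is computable in polynomial time and has $O(\log n)$ bits.

\emph{Using the table.} Number the pins consecutively along each boundary line of $\Sigma$. The function $\sep$ depends only on the ends of the lifted curves. The verifier guesses the ends of one lift for each pair of $\mathcal T$. A lifted path of $H$ meets $O(n)$ copies, so $O(\log n)$ bits per pair suffice.

The verifier checks that no two translates of the guessed pairs interleave on $\partial\Sigma$. In that case a sketch with these ends exists: in $\Sigma=\mathbb R\times[0,1]$, periodically draw segments between opposite lines and flat arcs, called \emph{caps}, between points of the same line. Whether the $j$-th translate of a pair interleaves with a given pair, or separates two given gaps, is determined by $O(1)$ linear inequalities in $j$. So this check, and the evaluation of any value of $\sep$, take polynomial time.

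By Lemma~\ref{lem:cut} and periodicity, it remains to test $\sep(u,\tau^jv)\le d(u,\tau^jv)$ for gaps $u,v$ of copy $0$. For $|j|\le1$ the distance is in the table. Let $|j|\ge2$. A cap spans less than one period, so no cap encloses both $u$ and $\tau^jv$. Hence
\[
\sep(u,\tau^jv)=c+|\theta+tj|.
\]
Here $c$ is the number of caps enclosing $u$ plus the number enclosing $v$, $\theta$ is the signed number of segments between $u$ and $v$, and $t\le p$ is the number of segments per period. All remaining inequalities are thus equivalent to $c+\theta\le m_t(u,v)$ and $c-\theta\le m_{-t}(u,v)$.
\end{proof}

\subsection{Cutting the graph into annuli}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Answer no if some terminal pair is split between components, and delete components without terminals. For every edge, add a new vertex adjacent to its two ends. This preserves planarity and the answer, removes all bridges, and leaves the treewidth at most $\max(\tw,2)$. Let $n$ be the number of vertices.

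Apply Theorem~\ref{thm:sphere} to every component, and let $w=O(\tw)$ be the largest width. If $\log n>w^2$, then Theorem~\ref{thm:dp} solves the instance in polynomial time. So assume $\log n\le w^2$.

Mark two edges at every terminal. In each decomposition tree, take the minimal subtree containing the marked leaves. These subtrees split at their nodes of degree $3$ into $O(k)$ paths. For each path, the leaves of the subtrees hanging from its inner nodes form a \emph{group}. Each marked edge is also a group. The groups partition the edges of the graph. A \emph{piece} is a connected component of the subgraph formed by a group. Let $X$ consist of the terminals and of the vertices lying in two or more pieces. Every piece meets $X$.

Consider the group of a path with end edges $e,e'$. All other edges of its component, including the marked ones, lie beyond the curve of $e$ or beyond the curve of $e'$. So the group has at most $2w$ vertices in $X$, all on these two curves. The open discs beyond the curves are disjoint from the group. Consequently, in each piece $H$, every vertex of $X\cap V(H)$ is incident with one of two fixed faces. This also holds for a marked edge.

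Make a hole in each of these two faces, and join every $x\in X\cap V(H)$ to two new pins on the boundary of a hole. If the faces coincide, use one hole for all these pins and make the second hole anywhere afterwards. Add one further pin on each hole. A pattern on $X\cap V(H)$ translates into an equivalent pattern on the pins, where $(x,x)$ becomes the two pins of $x$. Record the tables from Proposition~\ref{prop:table}, the vertex of $X$ at each pin, and the terminal pairs. This takes $O(kw^3\log n)=O(kw^5)$ bits.

We claim that the instance has a solution if and only if one can choose, for each piece $H$, a pattern on $X\cap V(H)$ realizable in $H$ so that:
\begin{enumerate}
\item the nontrivial pairs, viewed as edges on $X$, form $k$ disjoint paths joining the terminal pairs;
\item each $x\in X$ is omitted by the pattern of at most one piece containing it, and by none if $x$ lies on those $k$ paths.
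\end{enumerate}
Given a solution, take in each piece the pairs of ends of its maximal nontrivial subpaths within that piece. Add $(x,x)$ for each $x\in X\cap V(H)$ that these subpaths miss. An omitted vertex is then interior to a subpath, so both conditions hold. Conversely, concatenate realizations of the patterns according to the first condition. A realization can use a vertex of $X$ as an interior vertex only if its pattern omits that vertex. By the second condition we obtain disjoint paths.

Hence the answer is determined by the recorded string, and the strings with a positive answer form a language in NP. Reducing this language to the NP-complete problem \pdp{} gives an equivalent instance of size $(k+\tw)^{O(1)}$.
\end{proof}

\section{Kernelization hardness for parameter $k$}\label{sec:hard}

\subsection{Mazes}

It is convenient to describe a graph by the obstacles that its paths must cross.

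\begin{definition}
A \emph{maze} is a connected plane graph drawn in a rectangle and containing its boundary. Its edges, called \emph{walls}, have nonnegative integer capacities, equal to $0$ on the boundary. A \emph{terminal} is a vertex of degree one, called a \emph{peg}, or a boundary vertex of degree two. A \emph{request} is a pair of distinct terminals.

A \emph{routing} of disjoint requests joins them by disjoint simple curves in the rectangle. Apart from their ends, the curves meet the maze only by crossing walls at interior points. The total number of crossings of a wall is at most its capacity.
\end{definition}

Capacities are written in unary.

\begin{lemma}\label{lem:graph}
Given a maze, one can construct in polynomial time a plane graph of maximum degree $3$ in the same rectangle, in which all terminals have degree one, such that a set of disjoint requests is realizable in the graph if and only if it has a routing.
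\end{lemma}

\begin{proof}
On a wall of capacity $c$, put $c$ points called gates. The maze is connected, so each of its faces in the rectangle is an open disc. Walking around a face, we see a cyclic sequence of terminals and sides of gates. Represent them by points in convex position, draw all chords, and turn the crossings into vertices. Insert this graph into the face, and join each of the original points by an edge to the terminal or gate that it represents. Terminals now have degree one and gates have degree two. Finally, replace every vertex of degree above $3$ by a cycle with one vertex per incident edge.

Disjoint paths in this graph form a routing. Conversely, given a routing, slide its crossings along the walls to distinct gates. Within each face the curves form a non-crossing matching, so the corresponding chords are disjoint. These chords give disjoint paths, which survive the replacement of vertices by cycles.
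\end{proof}

\begin{definition}
A \emph{gadget} is a maze with disjoint requests of two kinds, \emph{internal requests} and \emph{ports}. The terminals of the ports lie on the boundary, and the two terminals of each port are consecutive among them. The gadget \emph{accepts} a set $F$ of ports if the internal requests together with $F$ have a routing.
\end{definition}

A subset of an accepted set is accepted.

\subsection{Switchable flows}

Consider a maze in which no interior wall touches the top side. Give its pegs $z_1,\dots,z_q$ \emph{weights} $w_j\in\{3,7,15,\dots\}$. For $F\subseteq[q]$, the \emph{demand} of $z_j$ is $d_j(F)=w_j$ if $j\in F$, and $d_j(F)=1$ otherwise.

An \emph{$F$-flow} is a family of curves starting at distinct points of the top side. From left to right, the first $d_1(F)$ curves end at $z_1$, the next $d_2(F)$ end at $z_2$, and so on. The curves obey the rules of a routing, except that they may share their last point. A \emph{barrier} is a path of walls running through the interior from the left side to the right side. Its capacity is the sum of the capacities of its walls.

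\begin{proposition}\label{prop:switch}
Given such a maze and weights in unary, one can construct in polynomial time a gadget with ports $1,\dots,q$ and $O(\sum_j\log w_j)$ internal requests such that, for all $F\subseteq[q]$:
\begin{enumerate}
\item[(a)] if the maze has an $F$-flow, then the gadget accepts $F$;
\item[(b)] if the gadget accepts $F$, then the capacity of every barrier of the maze is at least the total demand of the pegs below it.
\end{enumerate}
\end{proposition}

\begin{proof}
Raise the capacity of the wall at each $z_j$ by $w_j$. No barrier contains such a wall. Move the top side up, and reserve along it $q$ disjoint boxes, one for each peg, in order.

Consider a peg $z$ of weight $w=2^{h+1}-1$. On the top side of its box, place equally spaced points in the order
\[
s_0,\ s_1,\ f_0,\ s_2,\ f_1,\ \dots,\ s_h,\ f_{h-1}.
\]
For $1\le i<h$, hang from $f_i$ a vertical wall $D_i$ of unit length and capacity $2^i-1$, ending in a peg $t_i$. Put $t_0=f_0$, $D_0=\{f_0\}$ and $t_h=z$. The port is $(s_0,t_0)$, and the internal requests are $(s_i,t_i)$ for $i\in[h]$. We write $P_i$ for the curve joining $s_i$ to $t_i$.

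Let $L_i$ consist of the part of the top side from $s_0$ up to but excluding $s_{i+1}$, together with $D_0,\dots,D_{i-1}$. Both directions use the following statement, for $0\le i<h$.
\begin{quote}
$(*_i)$\quad The curves $P_0,\dots,P_i$ exhaust the capacities of $D_1,\dots,D_i$. These walls cut them into $2^{i+1}-1$ \emph{arcs}, each joining $L_i$ to $D_i$.
\end{quote}
Slitting the rectangle along $D_1,\dots,D_i$ leaves a disc. In this disc each of the arcs separates $s_{i+1}$ from the part of the boundary to the right of $f_i$. In particular, the arcs are nested around $s_{i+1}$.

\emph{Proof of (b).} Fix a routing and a barrier $C$ above $z$. The curve $P_h$ crosses $C$, which accounts for the demand of $z$ if its port is not in $F$. Suppose that the port is in $F$, so that $(*_0)$ holds.

Assume $(*_i)$ with $i+1<h$. The connected set $P_{i+1}\cup D_{i+1}$ contains $s_{i+1}$ and $f_{i+1}$, and it avoids the exhausted walls $D_1,\dots,D_i$. Every arc meets this set, so every arc crosses $D_{i+1}$. The number of arcs equals the capacity of $D_{i+1}$. Hence each arc crosses it exactly once, and nothing else crosses it. The halves of the arcs, together with $P_{i+1}$, give $(*_{i+1})$.

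Now apply the same argument to $(*_{h-1})$ and the connected set $P_h\cup C$. Each of the $2^h-1$ arcs crosses $C$. It does so at least twice, because both its ends are above $C$. Together with $P_h$, this gives at least $w$ crossings. Different boxes contribute different curves, so (b) follows by summation.

\emph{Proof of (a).} If the port is not in $F$, let $P_1,\dots,P_{h-1}$ be straight segments. They are parallel. Start $P_h$ parallel to them, and lead it out of the bottom of the box once it has passed $D_{h-1}$. Each of $D_1,\dots,D_{h-1}$ is crossed once, and one strand leaves the box.

If the port is in $F$, start with a small arc $P_0$ below $s_1$. Given $(*_i)$ with $i+1<h$, draw $P_{i+1}$ so that it crosses each arc once and crosses no wall. Then push the crossings along $P_{i+1}$ and over its end $t_{i+1}$. Each arc now follows $P_{i+1}$, turns around $t_{i+1}$, crossing $D_{i+1}$ once, and comes back. This gives $(*_{i+1})$, and it can be done without approaching the later walls. In the last step, draw $P_h$ across the arcs and out of the bottom of the box, and push the arcs along it. Then $w$ parallel strands leave the box. It remains to end the middle strand at $z$, and to join the $m$-th strand from the left to the $m$-th from the right for each $m<w/2$.

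Connect the strands from all boxes, in order, to the curves of the $F$-flow. The curves ending at $z$ arrive there in the same cyclic order in which they start. So the required joins can be made by concentric arcs around $z$. Each of these crosses the wall at $z$ at most once, which the raised capacity allows.
\end{proof}

\subsection{Lookup gadget}

\begin{proposition}\label{prop:lookup}
Given $r\ge1$ and a nonempty $Z\subseteq\{-1,1\}^r$, one can construct in time $2^{O(r)}$ a gadget with $O(r^2)$ ports and $O(r^3)$ internal requests such that, for all $a\in\{-1,1\}^r$,
\[
\text{the gadget accepts }F(a)\iff a\in Z.
\]
The set of ports and its subsets $F(a)$ do not depend on $Z$, and $F(a)$ can be computed in time $r^{O(1)}$.
\end{proposition}

\begin{proof}
We build a maze and apply Proposition~\ref{prop:switch}. Put $K=2^{10r}$.

\paragraph{The barriers.}
Take a rectangle with vertical range $|y|\le2\cdot9^r$. Divide it from left to right into vertical strips $N_0,S_1,N_1,\dots,S_r,N_r$. Each $N_i$ has width $1$, and the widths of $S_1,\dots,S_i$ add up to $9^i$. For $i\in[r]$, let $z_i$ be the centre of $N_i$. Let $z_0$ and $z_{r+1}$ be the midpoints of the left and right sides.

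For $b\in\{-1,1\}^r$, let $C_b$ be the polygonal line that starts at $z_0$, is horizontal in every $N_i$, and has slope
\[
\sigma_i(b)=\sum_{j=i}^r3^{r-j}b_j
\]
in $S_i$. For $i\in[r]$, its height in $N_i$ is
\[
\sum_{j=1}^r3^{r-j}\,9^{\min(i,j)}\,b_j=3^{r+i}\sum_{j=1}^r3^{-|i-j|}\,b_j .
\]
We have $\sum_{j\ne i}3^{-|i-j|}<1$. So $C_b$ stays inside the rectangle, and it passes above $z_i$ if $b_i=1$ and below $z_i$ if $b_i=-1$.

The maze consists of the boundary and the union of the lines $C_b$, with vertices where lines cross and where they pass between strips. For $i\in[r]$, make $z_i$ a peg by joining it vertically to the nearest line below it. The slopes $\sigma_1(b)$ are distinct integers, so each $C_b$ has a single wall in $S_1$. In total $C_b$ has at most $r2^r+2r+1$ walls.

\paragraph{The capacities.}
For $a\in\{-1,1\}^r$, define
\[
\varphi_a(x,y)=K\bigl(\alpha_a(x)\,y+\beta_a(x)\bigr),
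\]
where $\alpha_a,\beta_a$ are the following continuous functions, affine on each strip.
\begin{itemize}
\item $\alpha_a$ equals $2\sigma_i(a)$ on $S_i$, and it vanishes on the left and right sides.
\item $\beta_a$ vanishes on the left side. Its slope is $K$ on $N_0$ and $K-\sigma_i(a)^2$ on $S_i$. On $N_i$, $i\in[r]$, its slope is $K$ if $a_i=1$ and $2K$ if $a_i=-1$.
\end{itemize}
The slope of $\alpha_a$ on $N_i$, $i\in[r]$, is $-2\cdot3^{r-i}a_i$. Since $|\sigma_i(a)|<3^r/2$,
\begin{equation}\label{eq:small}
|\alpha_a(x)\,y|,\quad |\alpha_a'(x)\,y|,\quad 4\sigma_i(a)^2\ <\ 2\cdot27^r\ <\ K/8 .
\end{equation}
Thus $\varphi_a$ is strictly increasing in $x$. It is also constant on the left side, constant on the right side, and affine along every interior wall.

Put $\delta_i(a)=4K^2-1$ if $a_i=1$, and $\delta_i(a)=1$ otherwise. For an interior wall $e$, let $\load_a(e)$ be the absolute difference between the values of $\varphi_a$ at its ends, increased by $\delta_i(a)$ if $e$ lies in $N_i$ above $z_i$ for some $i\in[r]$. Give $e$ the capacity
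\[
\max_{a\in Z}\ \lceil\load_a(e)\rceil .
\]

\begin{claim}\label{claim:load}
For all $a,b$ and every wall $e$ of $C_b$, we have $\load_a(e)\le\load_b(e)$. If $a\ne b$ and $e$ lies in $S_1$, then $\load_a(e)\le\load_b(e)-9K$.
\end{claim}

\begin{proof}
Consider the derivative of $\varphi_a/K$ along $C_b$ with respect to $x$. In $S_i$ it equals
\[
K+2\sigma_i(a)\sigma_i(b)-\sigma_i(a)^2=K+\sigma_i(b)^2-\bigl(\sigma_i(a)-\sigma_i(b)\bigr)^2 .
\]
This is positive by \eqref{eq:small}, and it is largest for $a=b$. In $S_1$, which has width $9$, every $a\ne b$ makes it smaller by at least $1$. In $N_0$ we have $y=0$, and the derivative is $K$ for every $a$.

In $N_i$, $i\in[r]$, the derivative is within $K/8$ of the slope of $\beta_a$, and the load depends on $a$ only through $a_i$. So assume $a_i\ne b_i$. If $b_i=-1$, then $e$ lies below $z_i$, and the derivative is below $9K/8$ for $a$ and above $15K/8$ for $b$. If $b_i=1$, then $e$ lies above $z_i$, and $\load_a(e)<3K^2<\delta_i(b)\le\load_b(e)$.
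\end{proof}

\paragraph{The demands.}
Put $m=24r$ and $n_i(a)=\varphi_a(z_{i+1})-\varphi_a(z_i)$ for $0\le i\le r$. These are integers with
\[
m\le K^2/2\le n_i(a)\le K^2(9^r+2)<2^m .
\]
Move the bottom side down. In the new space, place groups $G_0,\dots,G_r$ of $m$ pegs each, from left to right, and attach each peg to the bottom side by a vertical wall of capacity $0$. In each group, number the pegs $h=0,\dots,m-1$, and give peg $h$ the weight $2^{h+2}-1$. Give $z_1,\dots,z_r$ the weight $4K^2-1$. Order all pegs as $G_0,z_1,G_1,\dots,z_r,G_r$, and apply Proposition~\ref{prop:switch}. The resulting gadget has the claimed size.

Let $F(a)$ contain the port of $z_i$ when $a_i=1$, so that $z_i$ has demand $\delta_i(a)$. Let it contain the port of peg $h$ of $G_i$ when $2^h$ occurs in the binary expansion of $\lfloor(n_i(a)-m)/4\rfloor$. The total demand of $G_i$ is then within $m$ of $4\lfloor(n_i(a)-m)/4\rfloor$, so it lies between $n_i(a)-3m$ and $n_i(a)$.

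\paragraph{Vectors in $Z$ are accepted.}
Let $a\in Z$. Choose $\theta\in(0,1)$ so that $\varphi_a$ takes no value in $\theta+\mathbb Z$ at a vertex of the maze. In the original rectangle, draw the level curves of $\varphi_a$ for the values in $\theta+\mathbb Z$. They are disjoint and run from top to bottom, and exactly $n_i(a)$ of them pass between $z_i$ and $z_{i+1}$.

For $i\in[r]$, the level curve through $z_i$ stays inside $N_i$. This follows from \eqref{eq:small}, because $\beta_a$ changes by at least $K/2$ between the centre of $N_i$ and either side. Draw $\delta_i(a)$ curves from the top side to $z_i$, close to this level curve. They cross each wall above $z_i$ in $N_i$ once, and no other wall.

Altogether, each wall $e$ is crossed at most $\lceil\load_a(e)\rceil$ times. Among the $n_i(a)$ level curves between $z_i$ and $z_{i+1}$, keep as many as $G_i$ demands, and extend them in order to the pegs of $G_i$. This is an $F(a)$-flow, so $F(a)$ is accepted.

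\paragraph{Other vectors are rejected.}
Let $b\notin Z$. The function $\varphi_b$ increases along $C_b$, so the loads $\load_b(e)$ of the walls of $C_b$ add up to
\[
\Lambda=\sum_{i=0}^rn_i(b)+\sum_{i:\,b_i=1}\delta_i(b).
\]
By Claim~\ref{claim:load}, the barrier $C_b$ has capacity at most $\Lambda-9K+r2^r+2r+1$. The pegs below it are those of $G_0,\dots,G_r$ and the $z_i$ with $b_i=1$. Under $F(b)$, their total demand is at least $\Lambda-3m(r+1)$. Since $9\cdot2^{10r}>r2^r+2r+1+72r(r+1)$, this exceeds the capacity. So $F(b)$ is not accepted.
\end{proof}

\subsection{Connecting the gadgets}

We need three small gadgets. For the first two, apply Proposition~\ref{prop:switch} to a maze with one horizontal barrier of capacity $c$, below which the pegs are attached to the bottom side. The resulting gadget accepts $F$ if and only if $\sum_jd_j(F)\le c$.

\paragraph{Clause gadget.}
Take $q$ ports of weight $3$ and $c=3q-1$. The gadget accepts exactly the proper subsets of its ports.

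\paragraph{Literal gadget.}
Take $q$ ports of weight $3$, one \emph{special} port of the least admissible weight $w\ge2q+1$, and $c=w+q$. The gadget rejects exactly the sets that contain both the special port and another port.

\paragraph{Junction gadget.}
In the square $[-3,3]^2$, draw a wall of capacity $3$ along the line $x=0$. Attach pegs $(-2,0)$ and $(2,0)$ to the left and right sides by horizontal walls of capacity $1$. There are two internal requests. One joins the pegs, and the other joins $(-1,-3)$ to $(1,3)$. Each side has one port, whose terminals lie close to the midpoint of that side, one on either side of it.

This gadget accepts exactly the sets with no two opposite ports. If the top and bottom ports are routed, then four curves cross the vertical wall, which is impossible. Suppose that the left and right ports are routed. The horizontal walls and the curve between the pegs form a connected set joining the left and right midpoints. The curves of the two ports and of the second internal request all meet this set. This gives three crossings of walls whose total capacity is two.

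Conversely, let $F$ contain no two opposite ports. Route its ports by small half-circles and join the pegs by a segment. Route the second internal request by two segments through $(-5/2,0)$ if the left port is not in $F$, and through $(5/2,0)$ otherwise.

\medskip
A \emph{network} is a loopless multigraph, not necessarily planar, with a gadget at each node whose ports correspond to the incident edges. It is \emph{satisfiable} if every edge can be assigned to one of its ends so that each gadget accepts the ports assigned to it.

\begin{lemma}\label{lem:network}
Given a network with $m$ edges and $\rho$ internal requests, one can construct in polynomial time an instance of \pdp{} with $\rho+O(m^2)$ pairs that is solvable if and only if the network is satisfiable. The graph has maximum degree $3$, and the terminals have degree at most $2$.
\end{lemma}

\begin{proof}
Place the gadgets in a row and lead their ports, without crossings, to a horizontal line above them. Draw the edges above this line as rectangular brackets of distinct heights. Put a junction gadget at each of the $O(m^2)$ crossings. An edge passing through $t$ junctions becomes a path of $t+1$ edges. Each junction can take either one of its two edges on this path, but not both, independently of the other path through it. So at least one end of the path must take an edge, and either end can be the only one to do so. The new network is therefore planar and equivalent to the old one.

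Replace every gadget by its graph from Lemma~\ref{lem:graph}. Along each edge of the network, join the two terminals of one port to the two terminals of the other by parallel curves, and contract these curves. The two merged vertices have degree $2$, and they form a new terminal pair. Keep all internal requests. Gadgets share only merged vertices. These are terminals, so no solution path passes through them, and each path stays within one gadget. Solutions therefore correspond to satisfying assignments of the edges.
\end{proof}

\subsection{From a set cover to disjoint paths}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $(u,\mathcal S,\ell)$ be an instance of \textsc{Set Cover}. We may assume that $1\le\ell\le u$, that the sets are distinct, and that every element lies in some set. Repeating sets if necessary, index the family as $(A_a)_{a\in\{-1,1\}^r}$, where $1\le r\le u$ and $2^r\le2|\mathcal S|$. For $j\in[\ell]$ and $e\in[u]$, let $\Gamma_{j,e}$ be the lookup gadget for the set $\{a:e\in A_a\}$. Introduce a Boolean variable $x_p$ for every port $p$ of these gadgets, and call $p$ \emph{active} when $x_p$ is true.

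Consider the following condition on these variables and on vectors $a^1,\dots,a^\ell\in\{-1,1\}^r$:
\begin{quote}
for every $e\in[u]$ there is $j\in[\ell]$ such that the set of active ports of $\Gamma_{j,e}$ is $F(a^j)$.
\end{quote}
A circuit of size $u^{O(1)}$ checks this condition. Adding a variable for each gate, we express it by a CNF formula $\Phi$ of size $u^{O(1)}$.

A cover exists if and only if $\Phi$ has a satisfying assignment in which every lookup gadget accepts its active ports. Indeed, in such an assignment the sets $A_{a^j}$ cover $[u]$, by Proposition~\ref{prop:lookup}. Conversely, given a cover $A_{a^1},\dots,A_{a^\ell}$, activate $F(a^j)$ in $\Gamma_{j,e}$ if $e\in A_{a^j}$, and no port otherwise. The empty set is accepted, because each lookup gadget accepts some set.

Now build a network. For each variable $x$ of $\Phi$, take literal gadgets for $x$ and $\neg x$, and join their special ports. For each clause, take a clause gadget and join it to the gadgets of its literals. Join each port $p$ of a lookup gadget to the gadget of $\neg x_p$.

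Given a satisfying assignment of the edges, call a literal false if its gadget takes the special edge. A false literal takes no other edge. Each clause gadget leaves an edge to some literal, which is therefore true. If $x_p$ is true, then the lookup gadget takes $p$. So $\Phi$ is satisfied and each lookup gadget accepts its active ports. Conversely, given such a truth assignment, let the false literals take only their special edges, and let the true literals take all their non-special edges. Each clause gadget then receives a proper subset of its ports, and each lookup gadget receives exactly its active ports. Hence the network is satisfiable if and only if a cover exists.

The network has $u^{O(1)}$ edges and internal requests. It is built in time $2^{O(r)}u^{O(1)}$, which is polynomial in the input size. Lemma~\ref{lem:network} gives an equivalent instance of \pdp{} with $k=u^{O(1)}$.

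In this instance, edge-disjoint solution paths are vertex-disjoint. A vertex shared by two of them would need degree at least $4$, or at least $3$ if it is a terminal. So the reduction also works for \textsc{Planar Edge-Disjoint Paths}. Theorem~\ref{thm:sc} completes the proof.
\end{proof}

\section{Conclusion}

The two proofs leave the following questions.
\begin{itemize}
\item Our lookup gadget checks a constraint given by its truth table. Can a gadget of polynomial size with $r^{O(1)}$ requests check an arbitrary CNF formula on $r$ variables? This would make \pdp{} hard for the class MK[2] of~\cite{HKSWW}.
\item Can a small planar graph be built directly from the table of Proposition~\ref{prop:table}? This would remove the appeal to NP-completeness, and might give a short proof of the linkage-preserving kernel of~\cite{WZ}.
\end{itemize}

\end{document}
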